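# Riemann–Hilbert approach to Akhmediev breather trains of the generalized variable-coefficient nonlinear Schrödinger equation with non-vanishing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized variable-coefficient nonlinear Schrödinger equation on a plane-wave background, for exponentially localized perturbations of any size. Reflection, poles of any order and spectral singularities are allowed. A Riemann–Hilbert problem first gives a unique global solution for arbitrary continuous coefficients. We then determine the long-time behavior when the accumulated third-order dispersion $A(t)$ dominates the other terms. Inside the cone $|x|<6A$, away from finitely many rays, every solution with nonzero reflection becomes a train of Akhmediev breathers. We find their positions, phases and heights, with an error bound. As a consequence, growing third-order dispersion can suppress the modulational instability only if it grows exponentially, and in that regime we give a spectral criterion for suppression.

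## 1. Introduction

The focusing nonlinear Schrödinger (NLS) equation
$$iq_t+\tfrac12q_{xx}+|q|^2q=0$$
governs wave envelopes in deep water, plasmas and optical fibers. Short pulses require higher-order terms, whose strength may vary along the medium. This leads to the generalized variable-coefficient NLS (gvcNLS) equation
$$iq_t+\tfrac12H_2-i\alpha(t)H_3+\gamma(t)H_4=0,\tag{1.1}$$
where $\alpha,\gamma$ are real and continuous, and
$$H_2=q_{xx}+2|q|^2q,\qquad H_3=q_{xxx}+6|q|^2q_x,$$
$$H_4=q_{xxxx}+8|q|^2q_{xx}+2q^2\bar q_{xx}+4|q_x|^2q+6\bar qq_x^2+6|q|^4q.$$
It contains three classical models.

- The choice $\alpha=\gamma=0$ gives the NLS equation.
- Constant $\alpha$ with $\gamma=0$ gives the Hirota equation.
- Constant $\gamma$ with $\alpha=0$ gives the Lakshmanan–Porsezian–Daniel (LPD) equation.

Put
$$A(t)=\int_0^t\alpha,\qquad W(t)=\int_0^t\gamma,\qquad \vartheta=t+6W.$$
After a scaling and a constant rotation, the nonzero boundary conditions (NZBCs) read
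$$q(x,t)-q_\pm e^{i\vartheta}\to0\quad(x\to\pm\infty),\qquad q_-=1,\quad q_+=e^{i\beta}.\tag{1.2}$$
Our standing assumption is the following.

**(H)** The datum $q(\cdot,0)$ is smooth. For some $\delta_0>0$, the function $q(x,0)-q_\pm$ and each of its derivatives are $O(e^{-\delta_0|x|})$ as $x\to\pm\infty$.

Li, Tian and Yang [1] adapted the inverse scattering transform of [2,3] to (1.1) with constant $\gamma$. They derived reflectionless solutions with simple and double poles and examined them graphically. Poles of any order were later treated for the LPD equation in [4], and high-order solitons of a variable-coefficient Hirota equation in [5]. Bilman and Miller [6] gave a transform for NLS that admits arbitrary spectral singularities.

For solutions with reflection, the long-time state on a plane wave is known to contain modulated elliptic waves for the NLS [7,8], Hirota [9] and LPD [10] equations. Recent work treats transition regions of related equations [11,12]. All these asymptotic results have constant coefficients. To our knowledge, none is available for (1.1) with growing dispersion. This includes the only non-constant example in [1], namely $\alpha=0.01t+0.01$.

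This paper has two goals. The preparatory one is to solve the Cauchy problem under (H) for arbitrary $\alpha(t)$ and $\gamma(t)$ (Theorem 2), following [6]. The main one is to describe that solution when
$$A\gg(t+|W|)\log A$$
(Theorems 3 and 4). This regime includes $\alpha(t)\sim ct^p$ for all $c,p>0$, with any bounded $\gamma$.

We use the steepest descent method of Deift and Zhou [13] and several other known ideas. Parabolic cylinder functions whose order depends on the spectral parameter appear in [14]. Shifting a local model by a large integer, and correcting the phase accordingly, comes from the birth of a cut in random matrix theory [15]. A complex local exponent also occurs for the nonlocal NLS equation [16]. Akhmediev breathers [17] are known to recur in the spatially periodic NLS problem [18], whereas here they arise from localized data on the line.

Sections 2 and 3 set up the direct problem. Section 4 solves the Riemann–Hilbert (RH) problem. Section 5 proves the asymptotic formula and derives the dynamics of the breather train. Section 6 concludes.

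## 2. Riemann surface and uniformization coordinate

Equation (1.1) is the compatibility condition of
$$\Phi_x=(-ik\sigma_3+Q)\Phi,\qquad \Phi_t=V\Phi,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.\tag{2.1}$$
Here $V$ is the usual AKNS matrix. If $m=\mathbb I+m_1/k+\cdots$ and $me^{-ikx\sigma_3}$ formally solves the first equation, then $V$ is the polynomial part of $-i(k^2-4\alpha k^3-8\gamma k^4)m\sigma_3m^{-1}$.

On the surface $\lambda^2=k^2+1$ we use the coordinate $z=k+\lambda$, so that $1/z=\lambda-k$. The first sheet is cut along $[-i,i]$ and has $\lambda\sim k$. The map $k\mapsto\lambda$ sends the slit upper half-plane conformally onto $\operatorname{Im}\lambda>0$, and we describe contours in either variable. The involution $z\mapsto-1/z$ fixes $k$ and reverses $\lambda$. We write $\tilde f(z)=\overline{f(\bar z)}$.

For $q=e^{i\vartheta}$, system (2.1) is solved by $e^{i\vartheta\sigma_3/2}Ye^{-i\theta\sigma_3}$, where
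$$Y=\mathbb I-\frac iz\sigma_1,\qquad \theta=\lambda\big[x+kt+(2-4k^2)A+(4k-8k^3)W\big].\tag{2.2}$$
At infinity on the first sheet,
$$\theta=kx+k^2t-4k^3A-8k^4W+\vartheta/2+O(1/k).\tag{2.3}$$

**Remark.** The phase in [1] contains $t\alpha(t)$ in place of $A(t)$. For non-constant $\alpha$ it therefore corresponds to the coefficient $(t\alpha)'$. The integral is needed to solve (1.1).

## 3. Jost functions and scattering matrix

Let $\phi_\pm(z)$ be the values at $x=0$ of the solutions of the first equation in (2.1), at $t=0$, that behave like $Ye^{-i\lambda x\sigma_3}$ at $-\infty$ and like $e^{i\beta\sigma_3/2}Ye^{-i\lambda x\sigma_3}$ at $+\infty$. A second subscript denotes a column. We need the following classical facts [2,6].

**Theorem 1.** *Under (H) there is $\delta>0$ with the following properties.*

1. *The columns $\phi_{-,1},\phi_{+,2}$ are analytic for $\operatorname{Im}\lambda>-2\delta$, and the other two for $\operatorname{Im}\lambda<2\delta$. Moreover $\det\phi_\pm=\det Y=1+z^{-2}$.*
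2. *Each of $Z=Y,\phi_\pm$ satisfies*
$$\tilde Z=\sigma_2Z\sigma_2,\qquad Z(-1/z)=izZ(z)\sigma_1.\tag{3.1}$$
3. *There are functions $a,b$, analytic except for at most simple poles at $z=\pm i$, such that*
$$\phi_{+,1}=\tilde a\phi_{-,1}-b\phi_{-,2},\qquad \phi_{+,2}=\tilde b\phi_{-,1}+a\phi_{-,2},\tag{3.2}$$
$$a\tilde a+b\tilde b=1,\qquad a(-1/z)=\tilde a(z),\qquad b(-1/z)=-\tilde b(z).$$
*The function $a$ is defined for $\operatorname{Im}\lambda>-2\delta$, and $b$ for $|\operatorname{Im}\lambda|<2\delta$.*
4. *As $z\to\infty$, $a\to e^{-i\beta/2}$ and $F:=(\phi_{-,1},\phi_{+,2}/a)=\mathbb I+O(1/k)$ for $\operatorname{Im}\lambda\ge0$. For $|\operatorname{Im}\lambda|\le\delta$, the function $b$ decays faster than any power.*

*Proof.* The Volterra kernel $Ye^{-i\lambda x\sigma_3}Y^{-1}$ is entire in $k$. By (H), the Neumann series converge locally uniformly in the stated regions when $4\delta<\delta_0$. Uniqueness transfers (3.1) from $Y$ to $\phi_\pm$. Wronskians give statement 3, and repeated integration by parts gives statement 4. ∎

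In particular, $a$ has finitely many zeros in $\operatorname{Im}\lambda\ge0$ on the first sheet. We decrease $\delta$ so that none has $0<\operatorname{Im}\lambda\le\delta$.

Near the real $\lambda$-axis we use two further frames:
$$F_L=\phi_-=F\begin{pmatrix}1&-\tilde b/a\\0&1\end{pmatrix},\qquad F_R=\phi_+a^{\sigma_3}=F\begin{pmatrix}1&0\\-ab&1\end{pmatrix}.\tag{3.3}$$
Let $k_*$ be a zero of $a$, of any order, with $\operatorname{Im}\lambda>0$. Choose a component of $\phi_{+,2}$ that is nonzero at $k_*$, and let $c_*(k)$ be the corresponding component of $\phi_{-,1}$ divided by it. Then $c_*(k_*)\neq0$, and $(\phi_{-,1}-c_*\phi_{+,2})/a$ is analytic. Near $k_*$ we define $F_L,F_R$ as $F$ times the triangular matrices in (3.3), with $\tilde b$ replaced by $1/c_*$ and $b$ by $c_*$.

In both situations, $F_L$ and $F_Ra^{-\sigma_3}$ are analytic and have determinant $\det Y$.

## 4. Generalized Riemann–Hilbert problem

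Extend $F$ to the lower half-plane by $\tilde F=\sigma_2F\sigma_2$.

**Theorem 2.** *Assume (H). For all real $x,t,A,W$ there is a unique entire matrix $\Psi(k)$ such that*
$$M:=\Psi Fe^{i\theta\sigma_3}=\mathbb I+M_1/k+O(k^{-2}),\qquad k\to\infty.\tag{4.1}$$
*With $A=A(t)$ and $W=W(t)$, the function*
$$q=2ie^{i\vartheta}(M_1)_{12}\tag{4.2}$$
*solves (1.1) with the given datum. It is the only solution, smooth in $x$ and $C^1$ in $t$, for which (1.2) and its $x$-derivatives hold faster than any power, locally uniformly in $t$.*

### 4.1. Solvability

Take a circle $|k|=r_0$ enclosing the cut and all zeros of $a$. Consider the matrix equal to $\Psi$ inside it and to $M/\sqrt{\det Y}$ outside. Condition (4.1) is an RH problem for this matrix, on the circle and the two real rays outside it, as in [6].

The jump is unimodular and smooth on each arc. On the rays it is $\mathbb I+O(b)$. It is consistent at $\pm r_0$, because it is a quotient of sectionally analytic matrices. By Zhou's theory [19], such a problem is Fredholm of index zero. It is therefore uniquely solvable if the homogeneous problem has only the zero solution.

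For a homogeneous solution, $M=O(1/k)$. Since $F(\bar k)^\dagger F(k)=(\det Y)\mathbb I$, the entire function
$$\Psi(k)\Psi(\bar k)^\dagger=M(k)M(\bar k)^\dagger/\det Y$$
is $O(k^{-2})$ and hence vanishes. Taking $k$ real gives $\Psi=0$. Thus (4.1) is uniquely solvable. Liouville's theorem gives $\det\Psi=1$, and uniqueness gives $\tilde\Psi=\sigma_2\Psi\sigma_2$.

Because $b$ decays rapidly, $M$ is smooth in $(x,t,A,W)$ and has a differentiable expansion at infinity. Put $\Phi=e^{i\vartheta\sigma_3/2}\Psi$. By (2.3) and Liouville's theorem, the logarithmic derivatives of $\Phi$ in these four variables are the AKNS polynomials of the potential (4.2). Hence
$$iq_t=-\tfrac12H_2,\qquad q_A=H_3,\qquad iq_W=-H_4,$$
and the chain rule gives (1.1).

Conversely, take any solution in the stated class, and let $\Phi$ solve (2.1) with $\Phi(0,0)=\mathbb I$. The Jost columns normalized by (2.2) solve both equations in (2.1). They therefore equal $\Phi$ times their values at $(0,0)$. Their large-$k$ behavior shows that $e^{-i\vartheta\sigma_3/2}\Phi$ satisfies (4.1). This proves uniqueness. The same argument at $t=0$ shows that (4.2) attains the datum.

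### 4.2. Comparison matrices and boundary conditions

We compare $\Psi$ with unimodular matrices of the form
$$\Xi=N\mathcal E^{\sigma_3}F_\bullet^{-1}.\tag{4.3}$$
Here $\mathcal E$ is scalar, and $N$ satisfies (3.1) with $\det N=\det Y$. The frame $F_\bullet$ is $F_L$ in chosen *L-regions*, $F_R$ in chosen *R-regions*, and $F$ elsewhere. These regions are small discs around the zeros of $a$ and thin polygons along the real $\lambda$-axis. We extend $\Xi$ to the lower half-plane by $\tilde\Xi=\sigma_2\Xi\sigma_2$.

**Lemma 1.** *Put $e=\mathcal E$ in an L-polygon and $e=\mathcal E/a$ in an R-polygon. Suppose that $N$ and $e^{\pm1}$ are analytic near its base, with $e\tilde e=1$ and $e(z)e(-1/z)=1$. Then $\Xi$ is analytic in $k$ across the corresponding part of $\mathbb R\cup[-i,i]$.*

*Proof.* In the polygon, $\Xi=Ne^{\sigma_3}\phi_\mp^{-1}$. By (3.1), this expression is invariant under $z\mapsto-1/z$ and satisfies the reflection rule. At $z=\pm i$ it has at most a simple pole in $z$, which the invariance excludes. ∎

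By (3.3), the jumps of $\Psi\Xi^{-1}$ on the boundaries of L- and R-regions are, respectively,
$$N\begin{pmatrix}1&O(\mathcal E^2)\\0&1\end{pmatrix}N^{-1},\qquad N\begin{pmatrix}1&0\\O(\mathcal E^{-2})&1\end{pmatrix}N^{-1}.\tag{4.4}$$
For large $|\lambda|$ the off-diagonal entries carry a factor $\tilde b$ or $b$. The polygons will end at $\operatorname{Re}\lambda=\pm K$. On the real rays beyond them, the jump is $\mathbb I+O(b)$.

We use the standard small-norm estimate [13]. If $R\to\mathbb I$ at infinity and its jump is $\mathbb I+O(\eta)$ in $L^1\cap L^\infty$, with $\eta$ small, then its $1/k$ coefficient is $O(\eta)$. All our contours consist of a bounded number of regular arcs, so the constants are uniform.

We can now verify (1.2). Keep $t$ bounded, put $N=Y$, and use the rectangle $|\operatorname{Re}\lambda|<K=|x|^{1/4}$, $0<\operatorname{Im}\lambda<\delta$, together with the discs.

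- For $x\to-\infty$, make all of them L-regions and take $\mathcal E=e^{-i\theta}$.
- For $x\to+\infty$, make all of them R-regions and take $\mathcal E=ae^{-i\theta}$.

On their boundaries, $\operatorname{Im}\theta=(x+O(|x|^{3/4}))\operatorname{Im}\lambda$. All jumps therefore approach $\mathbb I$ faster than any power of $|x|$. This remains true after differentiating in $x$ with the contours frozen. Since $a(\infty)^{-2}=q_+$, formula (4.2) gives (1.2) with all derivatives. Theorem 2 is proved. ∎

## 5. The gvcNLS equation with NZBCs: arbitrary scattering data

This section contains the main result. The change $(x,\alpha)\mapsto(-x,-\alpha)$ preserves (1.1), so we take $A>0$. Parametrize the cone $|x|<6A$ by
$$x=6A\cos2\varphi,\qquad 0<\varphi<\pi/2.$$
Put $z_0=e^{i\varphi}$, $\lambda_0=\cos\varphi$, $\kappa_0=\sin\varphi$, $k_0=i\kappa_0$, and
$$\tau=t+|W|,\qquad \varepsilon=\frac{\tau+\log A}{A},\qquad \eta=\varepsilon^{1/2}+\varepsilon\log A.$$
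The accumulated linear gain at wavenumber $2\lambda_0$ is
$$G=\sin2\varphi\,\big[t+(4+8\sin^2\varphi)W\big].$$
The Akhmediev profile is
$$\mathcal A_\varphi(e^{s+iy})=\frac{\cosh(s+2i\varphi)-\sin\varphi\cos y}{\cosh s+\sin\varphi\cos y}.\tag{5.1}$$

For integers $|m|\le\tau+\log A$, let $\mathbf u_m=(t,W,m)/A$ and $\sigma=e^{i\pi/4}(48A\kappa_0^2/\lambda_0)^{1/2}$. Define
$$\Lambda_m=\frac{i\,\tilde b(z_0)\Delta_0^2}{\sqrt{2\pi}\,a(z_0)}\;\frac{\Gamma(m+\nu+1)}{\sigma^{2\nu}\,(2i\kappa_0\lambda_0^2\sigma)^{2m+1}}\;\exp\!\big[G-16iA\lambda_0^3+A\mathcal F(\varphi,\mathbf u_m)\big].\tag{5.2}$$
The quantities $\nu,\Delta_0$, and $\psi$ below, depend only on $\varphi$ and $a$ (Section 5.1). The functions $\mathcal F$, and $\mathcal G$ below, are real-analytic, are $O(|\mathbf u|^2)$, and do not depend on the datum (Section 5.2).

**Theorem 3.** *Assume (H) and $b\not\equiv0$. All but finitely many angles $\varphi$ are admissible in the sense of Section 5.1. Let $\mathcal I\subset(0,\pi/2)$ be a compact interval of admissible angles. There are $C,\eta_0>0$, depending only on $\mathcal I$ and the datum, with the following property.*

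*Suppose $t\ge0$, $A\ge3$, $\eta\le\eta_0$ and $\varphi\in\mathcal I$. Let $n$ be an integer that minimizes $\big|\log|\Lambda_m|\big|$. Then*
$$\Big|q(x,t)-e^{i(\vartheta-2\chi)}\mathcal A_\varphi(\Lambda_n)\Big|\le C\eta,\qquad \chi=\psi-(2n+1)\varphi+A\mathcal G(\varphi,\mathbf u_n).\tag{5.3}$$

For $\alpha\sim ct^p$ and bounded $\gamma$, the error is $O(t^{-p/2})$. All estimates below are uniform in $\varphi\in\mathcal I$.

### 5.1. Admissible angles and trace function

The phase (2.2) is $\theta=A\Theta$, where
$$\Theta=\theta_0+k\lambda\big[u_1+(4-8k^2)u_2\big],\qquad \theta_0=4\lambda(3\lambda_0^2-\lambda^2),$$
and $u_1=t/A$, $u_2=W/A$. We have
$$\operatorname{Im}\theta_0=4\operatorname{Im}\lambda\,\big[3\lambda_0^2-3(\operatorname{Re}\lambda)^2+(\operatorname{Im}\lambda)^2\big].\tag{5.4}$$
The point $z_0$, which lies over $k_0$ on the right side of the cut, is a saddle of $\theta_0$. There
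$$\theta_0''=24\kappa_0^2/\lambda_0,\qquad -2i\theta=G-16iA\lambda_0^3,$$
where primes denote $k$-derivatives.

Call $\varphi$ *admissible* if $b\tilde b(z_0)\ne0$ and $a$ has no zero on the hyperbola
$$3(\operatorname{Re}\lambda)^2-(\operatorname{Im}\lambda)^2=3\lambda_0^2,\qquad \operatorname{Im}\lambda\ge0.$$
Each zero of $a$ excludes at most one angle. The function $b\not\equiv0$ is meromorphic on a connected neighborhood of the unit circle, so it has finitely many zeros on that circle. Hence only finitely many angles are excluded.

Let $\ell$ start at $\lambda=-\lambda_0$, climb the left branch of the hyperbola, follow a large circular arc beyond all zeros of $a$, and descend the right branch to $\lambda_0$. In the $k$-plane, $\ell$ is a clockwise loop through $k_0$. Take $\log a$ continuous on $\ell$ and close to $-i\beta/2$ on the circular arc. Set
$$\mathcal C(k)=\frac1{2\pi i}\int_\ell\frac{\log a(s)\,ds}{\lambda(s)(s-k)},\qquad d=e^{\lambda(\mathcal C-\tilde{\mathcal C})},\qquad \Delta=\begin{cases}d&\text{outside }\ell,\\ad&\text{inside }\ell.\end{cases}$$
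By the Plemelj formula, $\Delta$ is analytic for $\operatorname{Im}\lambda>0$. Also $d\tilde d=1$, $d(z)d(-1/z)=1$, and $d(\infty)=e^{i\psi}$ with
$$\psi=\frac1\pi\operatorname{Re}\int_\ell\frac{\log a}{\lambda}\,dk.$$

Let $U$ be a small disc of fixed radius centered at $k_0$, and let $U^*$ be its conjugate. In $U$ we always use the branch of $z$ continued from the right of the cut. We take $U$ so small that $a\tilde ab\tilde b\neq0$ on its closure. Define
$$\nu(k)=\frac{\log a(z)+\log a(-1/z)}{2\pi i},\qquad \nu=\nu(k_0),$$
with the logarithms continued from the two ends of $\ell$. Then $e^{2\pi i\nu(k)}=a\tilde a=1-b\tilde b$, so $\nu(k)$ stays away from $\mathbb Z$.

The density of $\mathcal C$ is $\log a(z)/\lambda$ at the terminal end of $\ell$ and $-\log a(-1/z)/\lambda$ at the initial end. The endpoint formula for Cauchy integrals therefore shows that $(k-k_0)^{-\nu(k)}\Delta(k)$ extends from the right half of $U$ to a nonvanishing analytic function in $U$. Its value at $k_0$ is
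$$\Delta_0=\lim_{s\downarrow0}s^{-\nu}\Delta(k_0+s).$$

### 5.2. Matching equation and choice of $n$

Put
$$B=\frac{\bar z_0z^2-z_0}{z_0z^2-\bar z_0}=\frac{\lambda_0k-i\kappa_0\lambda}{\lambda_0k+i\kappa_0\lambda}.$$
Then $B\tilde B=1$, $B(z)B(-1/z)=1$ and $B(\infty)=e^{-2i\varphi}$. In $U$ the function $B$ has only a simple zero at $k_0$, with $B'(k_0)=1/(2i\kappa_0\lambda_0^2)$.

Define a conformal map $w_0$ of $U$ by
$$w_0^2/2=2i\big(\theta_0-\theta_0(k_0)\big),\qquad \sqrt A\,w_0'(k_0)=\sigma.$$
Let $\varsigma(u)$ be the small root of $\varsigma(1+\varsigma)=-u$, and put
$$\mathcal S(u)=\varsigma^2/2+u\log(1+\varsigma)=-u^2/2+O(u^3).$$

**Lemma 2.** *For small $\mathbf u\in\mathbb R^3$, the equation*
$$\frac{w^2}2-2u_3\log\frac wB-2w^2\mathcal S\Big(\frac{u_3}{w^2}\Big)+2g=2i\Theta+c\quad\text{on }\partial U,\qquad g=\lambda(f-\tilde f),\tag{5.5}$$
*has a solution with $w$ analytic in $U$, $f$ analytic outside $U$, $f(\infty)=0$ and $c\in\mathbb C$. It is real-analytic in $(\varphi,\mathbf u)$ and satisfies $w=w_0+O(|\mathbf u|)$ and $g=O(|\mathbf u|^2)$. The functions*
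$$\mathcal F=c+2i\Theta(k_0)+2u_3\log\frac{w_0'(k_0)}{B'(k_0)},\qquad \mathcal G=-ig(\infty)\in\mathbb R$$
*are $O(|\mathbf u|^2)$.*

*Proof.* Work in the algebra of Laurent series in $k-k_0$ that converge absolutely on $\partial U$. At $\mathbf u=0$, a solution is $(w,f,c)=(w_0,0,-2i\theta_0(k_0))$. The linearization there is the real-linear map
$$(\dot w,\dot f,\dot c)\mapsto w_0\dot w+2\lambda(\dot f-\tilde{\dot f})-\dot c.$$
Given its value $H$, we recover $\dot f$ as the negative-power part of $H/(2\lambda)$. The remainder is analytic in $U$. Its value at $k_0$ determines $\dot c$, and division by $w_0$ determines $\dot w$.

The inverse is thus bounded, and the analytic implicit function theorem applies. The terms of first order in $\mathbf u$ are analytic in $U$. Hence $\dot f=0$, and evaluation at $k_0$ shows that $\mathcal F$ has no linear part. ∎

The same inversion gives all Taylor coefficients recursively, independently of the radius of $U$. When $u_3=0$, we have $g=0$, and $-c$ is the critical value of $2i\Theta$. Since $A\Theta'(k_0)=\partial_\varphi G/(2\lambda_0)$, it follows that
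$$A\mathcal F=\frac{i(\partial_\varphi G)^2}{96A\lambda_0\kappa_0^2}+O\Big(\frac{|m|(\tau+|m|)}A+\frac{\tau^3}{A^2}\Big),\qquad A\mathcal G=O\Big(\frac{|m|(\tau+|m|)}A\Big).\tag{5.6}$$

We now locate $n$. From (5.2),
$$\log|\Lambda_0|=O(\tau+\log A),\qquad |\Lambda_{m+1}/\Lambda_m|\asymp(1+|m|)/A=O(\varepsilon).\tag{5.7}$$
So $\log|\Lambda_m|$ is strictly decreasing in $m$ and changes sign well inside the allowed range:
$$|n|\le1+C\,\frac{\tau+\log A}{\log(1/\varepsilon)}.\tag{5.8}$$
Minimality gives $|\Lambda_n\Lambda_{n+1}|\le1\le|\Lambda_{n-1}\Lambda_n|$. Together with (5.7), this yields
$$|\Lambda_{n+1}|+|\Lambda_{n-1}|^{-1}=O(\varepsilon^{1/2}).\tag{5.9}$$
From now on, $w,g,c$ are taken at $\mathbf u_n$.

**Remark.** If $\tau^2=O(A)$, as in the example of [1], then by (5.8) the remainders in (5.6) are $O(1/\log A)$. At the cost of this error, (5.3) becomes fully explicit.

### 5.3. Outer solution

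Let $P$ be the orthogonal projection onto
$$v=Y(z_0)\begin{pmatrix}-\Lambda_n\\1\end{pmatrix}.$$
Define
$$T=\mathbb I-\frac{2k_0}{k+k_0}P,\qquad \varpi=\bar z_0\frac{z+z_0}{z+\bar z_0},\qquad N=\varpi\,TY\operatorname{diag}(1,B^{-1}).$$
Direct computation gives
$$\varpi(-1/z)=\varpi/B,\qquad \varpi\tilde\varpi=1,\qquad \varpi^2\det T=B,\qquad T(\bar k)^\dagger=T(k)^{-1}.$$
Thus $N$ satisfies (3.1), $\det N=\det Y$, and $N(\infty)=e^{-i\varphi\sigma_3}$. Outside $U\cup U^*$, it is bounded uniformly in $\Lambda_n$.

We use (4.3) with this $N$ and with
$$\mathcal E=e^{-i\theta}\Delta B^ne^{Ag}.$$
The regions are chosen as follows.

- The R-polygon has base $[-\lambda_0,\lambda_0]$. The L-polygons have bases $\pm[\lambda_0,K]$, with $K=\varepsilon^{-1/2}$.
- All polygons have height $\delta$, taken small. Their sides leave $\pm\lambda_0$ at the angle $\pi/4$ to their bases, and the sides at $\pm K$ are vertical.
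- The discs around zeros of $a$ inside $\ell$ are R-regions. The other discs are L-regions.

In all R-regions $\Delta/a=d$, and in all L-regions $\Delta=d$. Hence $\Xi$ is analytic in the discs, and Lemma 1 applies to the polygons. This removes all poles and spectral singularities.

Consider the bounded parts of the region boundaries outside $U$. There $\log|\mathcal E|=A(\operatorname{Im}\theta_0+O(\varepsilon))$. By (5.4), $\operatorname{Im}\theta_0\le-c_1$ on the L-boundaries and $\operatorname{Im}\theta_0\ge c_1$ on the R-boundaries, for some $c_1>0$.

For $|\lambda|\ge2$ we have $|\mathcal E|=1$ on the real axis. So in the L-polygons
$$\log|\mathcal E|\le-A\,(c_1-C\varepsilon|\lambda|)\,|\lambda|^2\operatorname{Im}\lambda,$$
and $\varepsilon K$ is small. The jumps (4.4) are therefore exponentially close to $\mathbb I$, except on the vertical sides. On those sides and on the real rays, the decay of $b$ applies. Outside $U\cup U^*$, all jumps are $\mathbb I+O(\varepsilon)$ in $L^1\cap L^\infty$.

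### 5.4. Local solution

We first need parabolic cylinder functions of large order.

**Lemma 3.** *Suppose that $p-n$ is bounded, $|\arg\zeta|\le9\pi/16$, and $(1+|n|)/|\zeta|^2$ is small. Then*
$$D_p(\zeta)=\zeta^p\exp\!\big[-\zeta^2/4+\zeta^2\mathcal S(n/\zeta^2)\big]\Big(1+O\Big(\frac{1+|n|}{|\zeta|^2}\Big)\Big).$$

*Proof.* By [20, §12.5],
$$D_p(\zeta)=\frac{e^{\zeta^2/4}}{i\sqrt{2\pi}}\int_{1-i\infty}^{1+i\infty}e^{E(s)}ds,\qquad E(s)=s^2/2-\zeta s+p\log s.$$
The point $s_*=\zeta(1+\varsigma(p/\zeta^2))$ is a saddle, and
$$E(s_*)=-\zeta^2/2+p\log\zeta+\zeta^2\mathcal S(p/\zeta^2).$$
Move the path to the line through $s_*$ with direction $e^{5\pi i/8}$ if $\arg\zeta\ge0$, and $e^{3\pi i/8}$ otherwise. This line avoids the negative axis, and $|s|\ge c_1|\zeta|$ on it. Hence $E''=1+O(|p|/|\zeta|^2)$ along the whole line, and the integral is Gaussian up to the stated relative error. Finally $\mathcal S'(u)=O(u)$, so $p$ may be replaced by $n$ in $\mathcal S$. ∎

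The polygon sides cut $U$ into four sectors. Their bounding arcs are tangent to the curves $\arg w_0=0,\pm\pi/2,\pi$. Continue $\Delta$, and with it $\mathcal E$, from the right half of $U$ to $U$ slit along the last arc. By (3.1), formula (4.3) then holds in each sector with the frame in the third column below. The last column is explained in the next proof.

| Sector | $\arg w_0$, approximately | $F_\bullet$ | $\rho F_\bullet$ |
|---|---|---|---|
| south | $[-\pi/2,0]$ | $(\phi_{-,1},\phi_{-,2})$ | $(y_0,\mu y_{-1})$ |
| east | $[0,\pi/2]$ | $(\phi_{-,1},\phi_{+,2}/a)$ | $(y_0,\mu y_1)$ |
| north | $[\pi/2,\pi]$ | $(a\phi_{+,1},\phi_{+,2}/a)$ | $(y_2,\mu y_1)$ |
| west | $[-\pi,-\pi/2]$ | $(\phi_{+,1}/\tilde a,\phi_{-,2})$ | $(e^{-2\pi ip}y_2,\mu y_{-1})$ |

**Lemma 4.** *For $j=-1,0,1$ there is a row vector $\rho_j$, analytic in $U$, such that on $\partial U$*
$$\rho_jF_\bullet\mathcal E^{-\sigma_3}=\big(B^j(1+O(\eta)),\ \Lambda^{(j)}B^{-j-1}(1+O(\eta))\big).\tag{5.10}$$
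*Here $\Lambda^{(0)}=\Lambda_n$ and $\Lambda^{(\pm1)}=\Lambda_{n\pm1}e^{O(\varepsilon)}$.*

*Proof. Step 1: an exact solution.* Put $p=n+j+\nu(k)$ and $h=i\sqrt{2\pi}/\Gamma(p+1)$. For an analytic function $\zeta(k)$, let
$$y_0=D_p(\zeta),\qquad y_2=e^{i\pi p}D_p(-\zeta),\qquad y_{\pm1}=e^{\mp i\pi(p+1)/2}D_{-p-1}(\mp i\zeta).$$
The connection formulas [20, §12.2] read
$$y_1=y_{-1}-hy_0,\qquad y_2=e^{2\pi ip}y_0-h^{-1}(e^{2\pi ip}-1)y_{-1}.$$
Set
$$\mu=-\frac{\tilde b}{ah},\qquad \rho=(y_0,\mu y_{-1})\,\phi_-^{-1}.$$
This row is analytic in $U$. Since $e^{2\pi ip}=a\tilde a=1-b\tilde b$, the relations (3.2) give $\rho\phi_{+,2}=a\mu y_1$ and $a\rho\phi_{+,1}=y_2$. This proves the last column of the table.

Suppose that $\zeta=\sqrt A\,w_0(1+O(\varepsilon))$ on $\partial U$. As $U$ is small, Lemma 3 applies to every entry of that column in its own sector. All four sectors give the same result:
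$$\rho F_\bullet=\big(J(1+O(\varepsilon)),\ \mu\zeta^{-1}J^{-1}(1+O(\varepsilon))\big),\qquad J=\zeta^pe^{-\zeta^2/4+\zeta^2\mathcal S(n/\zeta^2)}.\tag{5.11}$$

*Step 2: the choice of $\zeta$.* By Section 5.1, the function
$$e^{L_j(k)}=\mu\,\Delta^2B^{2j+1}\big(\sqrt A\,w_0\big)^{-2j-2\nu(k)-1}$$
is analytic and nonzero in $U$. Because $p$ stays away from $\mathbb Z$, we have $\Gamma'(p+1)/\Gamma(p+1)=O(\log A)$. Hence $L_j-L_j(k_0)=O(\log A)$. Take
$$\zeta=\sqrt A\,(w+w_1/A),\qquad w_1=-\frac{L_j-L_j(k_0)}{w_0}=O(\log A).$$
This $\zeta$ has the form assumed in Step 1.

Replacing $w$ by $w+w_1/A$ changes $A$ times the left side of (5.5) by $w_0w_1+O(\varepsilon\log A)$. Therefore, on $\partial U$,
$$\mu\zeta^{-1}J^{-2}=\Lambda^{(j)}\mathcal E^{-2}B^{-2j-1}(1+O(\eta)),\qquad \Lambda^{(j)}=A^{-n}e^{Ac+L_j(k_0)}.\tag{5.12}$$
Insert the definition of $\mathcal F$ and the values of $\theta(k_0)$, $B'(k_0)$ and $\sigma$. Then $\Lambda^{(j)}$ is (5.2) with $m=n+j$, except that $\mathcal F$ is evaluated at $\mathbf u_n$. This gives the stated values of $\Lambda^{(j)}$.

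*Step 3: normalization.* By (5.12),
$$\Big(\frac J{\mathcal EB^j}\Big)^2=\frac{\mu B}{\sqrt A\,w_0\Lambda^{(j)}}\,(1+O(\eta)).$$
The fraction on the right is analytic and nonzero in $U$. The quotient $J/\mathcal E$ is continuous around $\partial U$, since $J$ and $\mathcal E$ have the same monodromy. Divide $\rho$ by the analytic square root of that fraction, with the appropriate sign. Then (5.11) and (5.12) give (5.10). ∎

Now let $\omega=(\omega_1,\omega_2)=(1,\Lambda_n)/\sqrt{1+|\Lambda_n|^2}$. The matrix $Z=\varpi TY$ is analytic and uniformly bounded in $U$. Since $T(k_0)v=0$, we have $Z(k_0)=\mathbf e\,\omega$ for a bounded column $\mathbf e$. Write $Z=\mathbf e\,\omega+BZ_1$, with $Z_1$ analytic and bounded. Then
$$N=\mathbf e\,(\omega_1,\omega_2B^{-1})+Z_1\begin{pmatrix}B&0\\0&1\end{pmatrix}.$$
Define the analytic matrix
$$\Xi_{\rm loc}=\mathbf e\,\omega_1\rho_0+Z_1\begin{pmatrix}\rho_1\\\rho_{-1}/\Lambda^{(-1)}\end{pmatrix}.$$
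By (5.9) and (5.10), $\Xi_{\rm loc}F_\bullet\mathcal E^{-\sigma_3}=N+O(\eta)$ on $\partial U$, whatever the size of $\Lambda_n$. Thus
$$\Xi_{\rm loc}\Xi^{-1}=\mathbb I+O(\eta)\quad\text{on }\partial U.\tag{5.13}$$
The maximum principle gives $\det\Xi_{\rm loc}=1+O(\eta)$ throughout $U$. So $\Xi_{\rm loc}$ is invertible.

### 5.5. Reconstruction of the potential

Replace $\Xi$ by $\Xi_{\rm loc}$ in $U$, and by its reflection in $U^*$. For large $k$,
$$\Psi\Xi^{-1}=M(\Delta B^ne^{Ag})^{-\sigma_3}N^{-1}\longrightarrow e^{-i\chi\sigma_3}.$$
Hence $R=e^{i\chi\sigma_3}\Psi\Xi^{-1}$ tends to $\mathbb I$. It is analytic in $U$ and $U^*$. By Section 5.3 and (5.13), its jump is $\mathbb I+O(\eta)$ in $L^1\cap L^\infty$. Its $1/k$ coefficient is therefore $O(\eta)$.

We have
$$M=e^{-i\chi\sigma_3}R\,TY\times(\text{a diagonal matrix tending to }e^{i\chi\sigma_3}).$$
So (4.2) gives
$$q=e^{i(\vartheta-2\chi)}(1+4\kappa_0P_{12})+O(\eta).$$
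With $\Lambda_n=e^{s+iy}$, we have $v=(-i\bar z_0-\Lambda_n,\ 1+i\bar z_0\Lambda_n)^T$ and
$$|v|^2=4e^s(\cosh s+\kappa_0\cos y),\qquad v_1\bar v_2=2e^s\big(i\sinh(s+i\varphi)-\cos y\big).$$
Since $P_{12}=v_1\bar v_2/|v|^2$, it follows that $1+4\kappa_0P_{12}=\mathcal A_\varphi(\Lambda_n)$. Theorem 3 is proved. ∎

### 5.6. Dynamics of the breather train

The profile $\mathcal A_\varphi(\Lambda)$ tends to $e^{\mp2i\varphi}$ as $\Lambda\to0,\infty$. So $q$ is locally a plane wave, except in *layers* around the curves $|\Lambda_m|=1$. Across each layer the background acquires the phase $4\varphi$.

**Theorem 4.** *Let the datum and $\mathcal I$ be as in Theorem 3, with $\mathcal I$ of positive length. Let $t\to\infty$ along any sequence on which $A\to\infty$ and $\eta\to0$.*

1. *For $\varphi\in\mathcal I$,*
$$|q|\le1+\sqrt{2-x/(3A)}+O(\eta).$$
*Within a bounded $x$-distance of any point where some $|\Lambda_m|=1$, equality holds up to $O(\eta)$.*

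2. *If $\log A=o(\tau)$, then*
$$n=\frac{G+o(\tau)}{\log(A/\tau)}.$$
*The number of layers in $\mathcal I$ is at least $(\max_{\mathcal I}G-\min_{\mathcal I}G+o(\tau))/\log(A/\tau)$, which tends to infinity. Moreover*
$$\max_{\mathcal I}|q|\to1+2\sin(\max\mathcal I).$$

3. *Suppose that $t/\log A\to t_*$ and $W/\log A\to W_*$, both finite. Put*
$$\mathcal N(\varphi)=\sin2\varphi\,\big[t_*+(4+8\sin^2\varphi)W_*\big]-\operatorname{Re}\nu(\varphi).$$
*If $\mathcal N$ avoids $\mathbb Z+\frac12$ on $\mathcal I$, then $|q|\to1$ uniformly on $\mathcal I$. If $\mathcal N$ takes values on both sides of a point of $\mathbb Z+\frac12$, then a layer of full height is present for all large $t$.*

*Proof.* Since $|P_{12}|\le\frac12$, we have
$$|\mathcal A_\varphi|\le1+2\sin\varphi=1+\sqrt{2-x/(3A)},$$
with equality at $\Lambda=-1$. Differentiating (5.2) gives
$$\partial_x\log\Lambda_m=-2i\lambda_0+O(\varepsilon).$$
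So within a bounded distance of a point with $|\Lambda_m|=1$, there is a point of the sector with $\Lambda_m=-e^{O(\varepsilon)}$. By (5.7), $n=m$ there. This proves statement 1.

For statement 2, (5.8) gives $n=o(\tau)$, and (5.7) gives $\big|\log|\Lambda_n|\big|\le\log A+O(1)$. Stirling's formula, with the reflection formula when $n<0$, turns (5.2) into
$$n\log\frac A{1+|n|}=G+o(\tau).$$
Since $n\log(\tau/(1+|n|))=o(\tau)$, the formula for $n$ follows.

Take the points of $\mathcal I$ where $G$ is largest and smallest. For each $m$ strictly between the values of $n$ at these points, $\log|\Lambda_m|$ changes sign in $\mathcal I$. This gives the count of layers.

The functions $1$, $\sin2\varphi$ and $\sin2\varphi\sin^2\varphi$ are linearly independent on every interval. Hence $\max G-\min G\ge c_1\tau$, and the count tends to infinity. Applying this to short subintervals at the right end of $\mathcal I$, and using statement 1, gives the limit of $\max|q|$.

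For statement 3, $n$ is bounded by (5.8). For each fixed $m$, uniformly on $\mathcal I$,
$$\frac{\log|\Lambda_m|}{\log A}\to\mathcal N-m-\tfrac12.$$
In the first case $\big|\log|\Lambda_n|\big|\to\infty$, so $|\mathcal A_\varphi(\Lambda_n)|\to1$. In the second case some $\log|\Lambda_m|$ changes sign in $\mathcal I$, and statement 1 applies. ∎

By statement 2, $|q|\to1$ on $\mathcal I$ is possible in this regime only if $t+|W|=O(\log A)$. Thus $A$ must grow at least exponentially, whatever $\gamma(t)$ is. Statement 3 decides the exponential case, apart from tangencies. The term $\operatorname{Re}\nu$ is a nonlinear correction to the balance between the linear gain $e^G$ and the dispersive decay $A^{-1/2}$.

For $\alpha=0.01t+0.01$ and constant $\gamma$, the example of [1], the error in (5.3) is $O(t^{-1/2})$. The number of layers in $\mathcal I$ is at least of order $t/\log t$.

## 6. Conclusions and discussions

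The RH treatment of the gvcNLS equation has been extended from reflectionless solutions with simple and double poles to the Cauchy problem for all smooth, exponentially localized perturbations. Both coefficients may depend on time.

When third-order dispersion dominates, any nonzero reflection produces a train of Akhmediev breathers. Their heights do not depend on the datum, and neither does the leading order of the index $n$ for subexponential $A$. The eigenvalues enter only through $\nu$, $\Delta_0$, $\psi$ and $a(z_0)$. The coefficient $\gamma$ changes the number and the positions of the layers through the gain $G$.

Theorem 3 does not cover the finitely many excluded rays, the edges of the cone, or its exterior. Nor does it cover the range $A=O(\tau\log A)$, where the breather train should turn into the modulated elliptic waves of [7,9,10].
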